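\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Littlewood identities in all types]
{Littlewood identities and crystal bases in all types, and orthosymplectic characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

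\begin{abstract}
Kwon realized the highest weight crystals of types $B$ and $C$ as sets of pairs of tableaux, cut out of the crystal of a parabolic Verma module by one statistic. We prove such a realization for every finite-dimensional simple Lie algebra and every Levi subalgebra, by an argument that does not depend on the type. Whenever there is a Littlewood identity, as in types $D$, $E_6$ and $E_7$, the condition reduces to one inequality for each part of a partition. We also give a subtraction-free formula, in terms of interlacing patterns, for the character of every finite-dimensional irreducible representation of $OSp(m|2n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $\mf l$ be a Levi subalgebra of a complex simple Lie algebra $\g$, and let $\mf u^-$ be the corresponding negative nilradical. The irreducible module $V(\La)$ is a quotient of the parabolic Verma module $U(\mf u^-)\otimes V_{\mf l}(\La)$. The $\mf l$-multiplicities of the latter are sums of Littlewood--Richardson (LR) coefficients of $\mf l$, and these sums are the stable branching formulas that go back to Littlewood. To leave the stable range without introducing signs, one must decide which elements of the crystal of the Verma module survive in $V(\La)$.

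Kwon \cite[Theorem 3.11]{Kw} decided this for $\g$ of type $B$ or $C$ and $\mf l$ of type $A$, by folding crystals of type $A$. His paper leaves two problems open. The first is to treat type $D$, preferably by a method independent of the type. The second is to find a tableau description of the finite-dimensional irreducible orthosymplectic characters; the super version of his model reaches only infinite-dimensional modules. We solve the first problem for all pairs $(\g,\mf l)$, and the second for the supergroups $OSp(m|2n)$.

\subsection{Littlewood identities and crystals}
The crystal of the parabolic Verma module consists of pairs $(S,T)$, with $S$ in the crystal of $U(\mf u^-)$ and $T$ in that of $V_{\mf l}(\La)$. Theorem \ref{main} describes the crystal $B(\La)$ of $V(\La)$ inside it, for any $\g$ and $\mf l$. Each defining inequality compares a number depending only on $S$ with a number depending only on $T$.

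The description is simplest when $\mf l$ is obtained by deleting a minuscule or cominuscule node $0$. These are the cases in which $U(\mf u^-)$ is multiplicity free (see \cite{Br}), so that there is a Littlewood identity. The $\mf l$-highest elements $S=H_\tau$ are then indexed by partitions $\tau$ with at most $r$ parts. Theorem \ref{closed} says that $(H_\tau,T)$ lies in $B(\La)$ if and only if
\[
\tau_k\le \la \wt T^{(k)},h_0\ra\qquad(1\le k\le r),
\]
where $T^{(k)}$ is the highest element above $T$ for the $k$-th member of an explicit chain of Levi subalgebras. In types $B$ and $C$ this is Kwon's theorem. In type $D$ it gives the missing statistic (Corollary \ref{BCD}). For $E_6\supset D_5$ and $E_7\supset E_6$ it consists of two and three inequalities.

The closest earlier results are the following. Jang and Kwon \cite{JK3} embedded the crystals of type $D$ into the parabolic Verma crystal by a sliding algorithm on the spinor model of \cite{Kw2}. They also obtained a subtraction-free branching rule in type $D$ with recursively defined flags \cite{JK2}, which Frohmader \cite{Fr} simplified. When $\La$ is a multiple of the fundamental weight of the node $0$, so that $T$ is trivial, the image of $B(\La)$ was described by paths in \cite{JK1,J} and, for the remaining special nodes, by Jang and Scrimshaw \cite{JS}. Rules for arbitrary $(\g,\mf l)$ in terms of paths or trails are due to Littelmann \cite{Li} and to Berenstein and Zelevinsky \cite{BZ}. We use trails too, in the form given by Biane, Bougerol and O'Connell \cite{BBO}. What we add is the separation of $S$ from $T$ for arbitrary $\La$, and the reduction to $r$ inequalities.

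\subsection{Orthosymplectic characters}
The finite-dimensional irreducible orthosymplectic characters are known as alternating sums, by Gruson and Serganova \cite{GS} and by Cheng, Lam and Wang \cite{CLW}. Theorem \ref{osp} writes each irreducible character of $OSp(m|2n)$, typical or not, as a sum over an explicit finite set of interlacing patterns. As for $B(\La)$, the set is cut out of a larger and simpler one. Here the condition is that a planar matching attached to the pattern equals the cap diagram of the module.

The proof uses the description of projective modules through Deligne's category \cite{CD,CH} and the dotted diagrams of Ehrig and Stroppel \cite{ES}. The idea of sorting families of paths by their connectivity comes from the Temperley--Lieb immanants of Rhoades and Skandera \cite{RS}; see also \cite{NP}.

\subsection{Organization}
Section \ref{prelim} recalls crystals and trails. Section \ref{model} states the crystal theorems, and Section \ref{decomp} derives the decomposition rules. Section \ref{super} treats $OSp(m|2n)$ and is independent of the rest. Section \ref{proofs} proves the results of Section \ref{model}.

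\section{Preliminary}\label{prelim}

\subsection{Crystals}
Let $\g$ be a finite-dimensional simple Lie algebra with simple roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\varpi_i$ ($i\in I$). Let $W$ be the Weyl group and $w_0$ its longest element, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. Fix an invariant inner product and put $d_i=(\varpi_i,\alpha_i)$, so that $(\mu,\alpha_i)=d_i\la\mu,h_i\ra$.

Let $u_\La$ be the highest element of $B(\La)$. On $b_1\otimes b_2$, the operator $\te_i$ acts on $b_1$ if $\varphi_i(b_1)\ge\varepsilon_i(b_2)$, and $\tf_i$ acts on $b_1$ if $\varphi_i(b_1)>\varepsilon_i(b_2)$; otherwise they act on $b_2$. We identify $B(\La+\mu)$ with the component of $u_\La\otimes u_\mu$. The map $b\mapsto b\otimes u_\mu$ sends $B(\La)$ into $B(\La+\mu)$. It commutes with every $\te_i$, and with $\tf_i$ when $\tf_ib\ne\mathbf 0$.

Put $\se_ib=\te_i^{\,\varepsilon_i(b)}b$ and $\sff_ib=\tf_i^{\,\varphi_i(b)}b$. These operators satisfy the braid relations, so $\se_w$ and $\sff_w$ are defined for $w\in W$ by any reduced word. The element $\sff_{w_0}b$ is the lowest element of $B(\La)$. We need two more facts.
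\begin{itemize}
\item[(C1)] The second factor of $\sff_i(b_1\otimes b_2)$ is $\sff_ib_2$. If $\varepsilon_i(b_2)=0$, then the first factor is $\sff_ib_1$, and $\varphi_i(b_1\otimes b_2)=\varphi_i(b_1)+\varphi_i(b_2)$.
\item[(C2)] The set of $b\in B(\La)$ for which $\sff_wb$ is the lowest element, together with $\mathbf 0$, is stable under all $\tf_i$.
\end{itemize}
The first follows from the tensor product rule. The second holds because this set is an opposite Demazure crystal \cite{Ka}.

\subsection{Paths and trails}
Each $b\in B(\La)$ is represented by a Lakshmibai--Seshadri (LS) path $\pi_b$, and tensor products correspond to concatenation $*$ \cite{Li}. The operator $\se_j$ acts on paths by
\[
\pi(t)\longmapsto\pi(t)-\min_{s\le t}\la\pi(s),h_j\ra\,\alpha_j .
\]
This map is unchanged if $\alpha_j$ is rescaled and $h_j$ is rescaled inversely.

Let $V$ be an irreducible module over a semisimple Lie algebra whose simple roots $\alpha'_j$ are positive multiples of some of the $\alpha_j$. Let $E_j$ be its raising operators, and let $\gamma,\delta$ be extremal weights of $V$. A \emph{trail} from $\gamma$ to $\delta$ is a sequence $\gamma=\eta_0,\dots,\eta_p=\delta$ with $\eta_k-\eta_{k-1}=\alpha'_{j_k}$, such that $E_{j_p}\cdots E_{j_1}$ is nonzero on $V_\gamma$. For a path $\pi$ parametrized by $[0,1]$, put
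\[
G_{\gamma,\delta}(\pi)=\max\sum_{k=0}^p\bigl(\pi(t_{k+1})-\pi(t_k),\eta_k\bigr),
\]
where the maximum is over all trails and all times $0=t_0\le\dots\le t_{p+1}=1$.

\begin{thm}[{\cite[Theorem 3.12]{BBO}}]\label{bbo}
If $V$ is a fundamental module with highest weight $\omega$, and $w$ lies in the Weyl group of the algebra acting on $V$, then $(\wt\se_wb,\omega)=G_{w^{-1}\omega,\omega}(\pi_b)$.
\end{thm}

Fix $i\in I$. Let $\g'$ be $\g$ or its Langlands dual, chosen so that the $i$-th simple root is short; in the simply laced case all roots count as short. Scale its roots so that $\alpha'_i=\alpha_i$. Let $V_i$ be the irreducible $\g'$-module of highest weight $\varpi_i$. From now on, trails are taken in $V_i$.

\begin{lem}\label{trail}
Let $J\subset I\setminus\{i\}$ and let $W_J$ be the corresponding subgroup of $W$. For $w\in W_J$ put $\delta_w=w^{-1}s_i\varpi_i$.
\begin{itemize}
\item[(1)] For $v\in W$ we have $(\wt\sff_vb,w_0\varpi_i)=G_{w_0\varpi_i,\,v^{-1}w_0\varpi_i}(\pi_b)$.
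\item[(2)] The weights of $V_i$ in $s_i\varpi_i-\sum_{j\in J}\Z_{\ge0}\alpha'_j$ are exactly the $\delta_w$.
\item[(3)] For $w\in W_J$ we have $(\wt\se_wb,s_i\varpi_i)=G_{\delta_w,\,s_i\varpi_i}(\pi_b)$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), apply Theorem \ref{bbo} to the dual of $V_i$ and to the path $t\mapsto\pi_b(1-t)-\pi_b(1)$. Reversing a path exchanges $\se_j$ and $\sff_j$. Reversing and negating a trail in the dual module gives a trail in $V_i$.

Let $\mf l'\subset\g'$ be the Levi subalgebra attached to $J$. The lowering operators of $\mf l'$ kill the highest vector of $V_i$. Hence the weight spaces in (2) form the irreducible $\mf l'$-module of highest weight $s_i\varpi_i=\varpi_i-\alpha_i$. Since $\alpha_i$ is short, this weight takes only the values $0,\pm1$ on the coroots of $\mf l'$. The module is therefore minuscule, which gives (2). It is a tensor product of one trivial or fundamental module for each simple ideal of $\mf l'$, and its trails are the shuffles of trails in the factors. Applying Theorem \ref{bbo} to each ideal and adding gives (3).
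\end{proof}

\section{A model for highest weight crystals in all types}\label{model}

\subsection{Crystals of parabolic Verma modules}
Fix $J\subsetneq I$, with Levi subalgebra $\mf l$, and put $\varpi=\sum_{i\notin J}\varpi_i$. Let $B^J$ be the direct limit of the crystals $B(N\varpi)$ under the maps $S\mapsto S\otimes u_\varpi$. For $S\in B^J$ and $N$ large, let $S_N$ be its representative in $B(N\varpi)$, and put $\wt S=\wt S_N-N\varpi$. The crystal $B^J$ has the character of $U(\mf u^-)$.

For dominant $\La$, let $B_J(\La)$ be the $\mf l$-component of $u_\La$ in $B(\La)$. Put
\[
\T(\La)=B^J\times B_J(\La),\qquad \wt(S,T)=\wt S+\wt T .
\]
For $j\in J$, the operators $\te_j,\tf_j$ act on $(S,T)$ as on $S\otimes T$. For $i\notin J$, the operators $\te_i,\tf_i$ act on $S$.

\subsection{Crystals of irreducible modules}
For $i\notin J$, $w\in W_J$ and $b$ in a highest weight crystal, put
\[
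\kappa_{i,w}(b)=\varphi_{i^*}(\sff_{w_0s_iw}\,b),\qquad \kappa_i=\kappa_{i,1}.
\]
For $S\in B^J$ put $\nu_{i,w}(S)=N-\kappa_{i,w}(S_N)$. This does not depend on $N$, by Lemma \ref{kappa}(1) below.

\begin{df}
For $(S,T)\in\T(\La)$ and $i\notin J$, let
\[
\Delta_i(S,T)=\max_{w\in W_J}\bigl\{\nu_{i,w}(S)+\la\La-\wt\se_wT,h_i\ra\bigr\}.
\]
Let $\T^\circ(\La)$ be the set of $(S,T)$ with $\Delta_i(S,T)\le\la\La,h_i\ra$ for all $i\notin J$.
\end{df}

We make $\T^\circ(\La)$ a crystal by declaring the value of an operator to be $\mathbf 0$ when it falls outside $\T^\circ(\La)$.

\begin{thm}\label{main}
For all $\g$, $J$ and dominant $\La$, each $\Delta_i$ is nonnegative and constant on the $\mf l$-components of $\T(\La)$, and
\[
\T^\circ(\La)\simeq B(\La).
\]
\end{thm}

\subsection{Littlewood pairs}
We call $(\g,\mf l)$ a \emph{Littlewood pair} if $J=I\setminus\{0\}$ for a node $0$ such that $V_0$ is minuscule. This means that the node is minuscule or cominuscule for $\g$. The Littlewood pairs are the Hermitian symmetric pairs, $(B_\ell,A_{\ell-1})$ and $(C_\ell,C_{\ell-1})$. Here $\varpi=\varpi_0$, and we write $\Delta=\Delta_0$.

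For $\mu\in W\varpi$ write $\varpi-\mu=\sum c_j\alpha'_j$. We call $c_0$ the \emph{level} of $\mu$, and $\{j: c_j\neq0\}$ its \emph{support}. The weights of a given level are minuscule for $\mf l'$ and congruent modulo its root lattice. Hence exactly one of them is $J$-dominant. Let $\xi_0=\varpi,\xi_1,\dots,\xi_r$ be these $J$-dominant weights, indexed by level.

For $1\le k\le r$, let $K_k$ be the support of $\xi_k$, let $w_k$ be the longest element of $W_{K_k\cap J}$, and put $\gamma_k=\xi_{k-1}-\xi_k$. For Hermitian pairs the $\gamma_k$ are Harish-Chandra's strongly orthogonal roots.

Let $\tau$ be a partition with at most $r$ parts and let $N\ge\tau_1$. Put $\tau_0=N$ and $\tau_{r+1}=0$. Let $H_\tau$ be the path that follows the direction $\xi_k$ for time $\tau_k-\tau_{k+1}$, for $k=r,r-1,\dots,0$ in this order.

\begin{prop}\label{littlewood}
The paths $H_\tau$ represent the $\mf l$-highest elements of $B^J$, and $H_\tau$ has weight $-\sum_k\tau_k\gamma_k$.
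\end{prop}

On characters this is the Littlewood identity of the pair. It is known \cite{Sc,Li2}, and we include the short proof.

For $T\in B_J(\La)$ put $T^{(k)}=\se_{w_k}T$. This is the highest element in the $(K_k\cap J)$-component of $T$.

\begin{thm}\label{closed}
For a Littlewood pair and any $T\in B_J(\La)$,
\[
\Delta(H_\tau,T)=\max\Bigl\{0,\ \max_{1\le k\le r}\bigl(\tau_k+\la\La-\wt T^{(k)},h_0\ra\bigr)\Bigr\}.
\]
Thus $(H_\tau,T)\in\T^\circ(\La)$ if and only if
\begin{equation}\label{ineq}
\tau_k\le\la\wt T^{(k)},h_0\ra\qquad(1\le k\le r).
\end{equation}
\end{thm}

Every $\mf l$-component of $\T(\La)$ has a highest element of the form $(H_\tau,T)$. So Theorem \ref{closed} determines $\Delta$ everywhere.

\begin{ex}
For $(E_6,D_5)$ the diagrams $K_k$ have types $A_1,D_5$. For $(E_7,E_6)$ they have types $A_1,D_6,E_7$.

Take $\g=E_7$ and let $\La$ be the highest root. Then $B_J(\La)$ consists of the $27$ roots of level one, meaning those in which $\alpha_0$ has coefficient $1$. The inequalities for $k=2,3$ force $\tau_2=\tau_3=0$. If $\tau_1=0$, there is one $\mf l$-highest pair. If $\tau_1\ge1$, there are three, and $\la\wt T,h_0\ra$ takes the values $0,1,2$ on them. So one pair survives for $\tau_1=0$, two for $\tau_1=1$, and one for $\tau_1=2$. This gives $133=27+(78+1)+27$.
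\end{ex}

\subsection{Young tableaux}
Let $\g$ be of type $B_\ell$, $C_\ell$ or $D_\ell$. Take $\alpha_j=\epsilon_j-\epsilon_{j+1}$ for $1\le j<\ell$, and take $\alpha_0=-\epsilon_1$, $-2\epsilon_1$ or $-\epsilon_1-\epsilon_2$ respectively. Then $\gamma_k$ equals $-\epsilon_k$, $-2\epsilon_k$ or $-\epsilon_{2k-1}-\epsilon_{2k}$.

Write $\La=n\varpi_0+\sum\lambda_j\epsilon_j$ with $\lambda$ a partition. By Proposition \ref{littlewood}, $\T(\La)$ is the set of pairs $(S,T)$ of semistandard tableaux with entries at most $\ell$, where $T$ has shape $\lambda$. The shape $\mu$ of $S$ is arbitrary in type $B$, has even rows in type $C$, and has even columns in type $D$. The operator $\tf_0$ is the signature rule on the columns of $S$ described in \cite{Kw,JK1}.

Let $(S',T')$ be the highest element in the $\mf l$-component of $(S,T)$. Let $U$ be the LR tableau, with inner shape $\mu$ and content $\lambda$, that has as many $j$'s in row $k$ as $T'$ has $k$'s in row $j$. Let $a_j(k)$ be the number of $j$'s in the first $k$ rows of $U$.

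\begin{cor}\label{BCD}
The crystal $B(\La)$ is the set of pairs $(S,T)$ such that, for all $k\geq1$,
\[
\begin{aligned}
\mu_k+2a_1(k)&\le n &&\text{in type $B$},\\
\tfrac12\mu_k+a_1(k)&\le n &&\text{in type $C$},\\
\mu_{2k}+a_1(2k)+a_2(2k)&\le n &&\text{in type $D$}.
\end{aligned}
\]
The same holds for $B_\infty$, $C_\infty$ and $D_\infty$.
\end{cor}

\begin{proof}
In types $B$ and $C$ we have $K_k=\{0,\dots,k-1\}$. So $T'^{(k)}$ is obtained by making the subtableau of entries at most $k$ highest, and it contains $a_1(k)$ ones. In type $D$ we have $K_1=\{0\}$ and $K_k=\{0,\dots,2k-1\}$ for $k\ge2$. So $T'^{(k)}$ contains $a_1(2k)+a_2(2k)$ entries equal to $1$ or $2$. Substitute these numbers in \eqref{ineq}. For $k>r$ the conditions follow from the dominance of $\La$. They do not involve $\ell$, so we may take the union over $\ell$.
\end{proof}

In types $B$ and $C$ the ambient crystal is that of \cite{Kw}, so Corollary \ref{BCD} recovers the subset found there.

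\section{Decomposition rules}\label{decomp}

For an $\mf l$-highest $S\in B^J$ and a weight $\sigma$, let ${\rm LR}^\sigma_{S,\La}$ be the set of $T\in B_J(\La)$ such that $\wt S+\wt T=\sigma$ and $\varepsilon_j(T)\le\la\wt S,h_j\ra$ for all $j\in J$. Its cardinality is an LR coefficient of $\mf l$.

\begin{cor}
The multiplicity of $V_{\mf l}(\sigma)$ in $V(\La)$ is the number of pairs $(S,T)\in\T^\circ(\La)$ with $S$ an $\mf l$-highest element and $T\in{\rm LR}^\sigma_{S,\La}$. For a Littlewood pair it equals
\[
\sum_\tau\#\bigl\{T\in{\rm LR}^\sigma_{H_\tau,\La}:\ \tau_k\le\la\wt T^{(k)},h_0\ra\ \text{ for }1\le k\le r\bigr\}.
\]
\end{cor}

\begin{cor}
The multiplicity of $V(\La'')$ in $V(\La')\otimes V(\La)$ is the number of $(S,T)\in\T^\circ(\La)$ of weight $\La''-\La'$ such that $\varepsilon_j(S\otimes T)\le\la\La',h_j\ra$ for $j\in J$ and $\varepsilon_i(S)\le\la\La',h_i\ra$ for $i\notin J$.
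\end{cor}

\begin{proof}[Proof of both corollaries]
By Theorems \ref{main} and \ref{closed} and the tensor product rule, these pairs give the $\mf l$-highest elements of $B(\La)$ and the highest elements of $B(\La')\otimes B(\La)$, respectively.
\end{proof}

Dropping the inequalities in the first corollary gives the stable branching formula.

\section{Character formula for orthosymplectic supergroups}\label{super}

\subsection{Cap diagrams}
Fix $m\ge1$. Let $G_n=OSp(m|2n)$, with natural module $V$. All $G_n$-modules are finite-dimensional, with parity given by the action of $-1\in Sp(2n)$.

A \emph{configuration} is a subset of $\frac m2+\Z$ that is bounded below and contains all large elements. Its elements are called \emph{particles}. Every configuration can be written uniquely as
\[
X=\{\tfrac m2-n+i-1-\lambda'_i:\ i\ge1\}
\]
with $n\in\Z$ and $\lambda$ a partition. We call $n$ the \emph{charge} of $X$, and we write $o_X=o_\lambda$ for the universal orthogonal character \cite{KT}.

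A \emph{site} is a number $p\ge0$ in $\frac m2+\Z$. It is \emph{empty}, \emph{single} or \emph{double} according as $X\cap\{p,-p\}$ has $0$, $1$ or $2$ elements. The smallest site is the \emph{wall}. A single site $p>0$ is labelled $\vee$ if $p\in X$, and $\wedge$ if $-p\in X$. A single site $0$ may be given either label.

Join pairs $\vee\cdots\wedge$ as opening and closing brackets. Then join the remaining $\wedge$'s in consecutive pairs, starting from the left. The resulting set $C(X)$ of \emph{caps} does not depend on the label at $0$. Let $c(X)$ be the number of caps plus the number of double sites.

An \emph{orientation} of $X$ is a configuration obtained by reversing the labels at both ends of some of the caps. Put $p_X=\sum_Yo_Y$, the sum over the orientations of $X$. For a fixed charge, the $p_X$ form a basis of the ring of symmetric functions, by unitriangularity.

\begin{thm}[\cite{CD,CH}; see also \cite{HNS}]\label{deligne}
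Let $n\ge0$. Let $\phi$ be the ring homomorphism from symmetric functions to the split Grothendieck ring of $G_n$-modules that sends each Schur function to the corresponding Schur functor of $V$. For $X$ of charge $n$, the element $\phi(p_X)$ is the class of a module $R(X)$, which is zero if $c(X)>n$. The modules $R(X)$ with $c(X)\le n$ are indecomposable and pairwise nonisomorphic. Those with $c(X)=n$ are exactly the indecomposable projective modules.
\end{thm}

In \cite{CH} the criterion compares $|C(X)|+\min(\#\text{empty},\#\text{double})$ with $\min(\lfloor m/2\rfloor,n)$. It is equivalent to ours because $\#\text{empty}-\#\text{double}=\lfloor m/2\rfloor-n$.

For $X$ of charge $n$ with $c(X)=n$, let $L(X)$ be the head of $R(X)$. These are all the irreducible $G_n$-modules. For $n=0$ they are the irreducible $O(m)$-modules, with their usual labels $\lambda'_1+\lambda'_2\le m$.

\subsection{Patterns}
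A \emph{step} from one configuration to another has three stages.
\begin{itemize}
\item[(I)] Each particle stays or moves towards $0$, without passing $0$.
\item[(II)] If $m$ is odd and the wall is single, its particle may jump from $\pm\frac12$ to $\mp\frac12$.
\item[(III)] Each particle stays or moves away from $0$. A particle at $0$ may go either way.
\end{itemize}
In (I), and again in (III), the closed intervals swept by distinct particles must be disjoint; a stationary particle sweeps a point. This is the usual interlacing condition. The \emph{length} $|s|$ of a step $s$ is the total distance travelled.

A step $s$ is \emph{vacant} if the wall is empty after (I). In that case consider the smallest nonempty site after (I), and take its particle, choosing the positive one if there are two. Let $s^+$ be the step in which this particle goes one unit further in (I) and comes back in (III). The map $s\mapsto s^+$ is injective, it preserves both ends of the step, and $|s^+|=|s|+2$. A step is \emph{reduced} if it is not of the form $s^+$.

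A \emph{matching} is a finite set of noncrossing arcs joining single sites. The other single sites carry \emph{rays}. A step transforms a matching as follows. Call a pair of adjacent sites an \emph{edge}. Carry out (I) one edge at a time from the outside in, and (III) one edge at a time from the inside out. The interlacing condition then says that no particle moves onto an occupied point. If no particle or two particles cross an edge, the matching is unchanged. If exactly one crosses, there are three cases.
\begin{itemize}
\item[(a)] One of the two sites ceases to be single and the other becomes single. The end of the arc or ray moves to the other site.
\item[(b)] Both sites become single. They are joined by a new arc.
\item[(c)] Both sites cease to be single. Their strands are spliced. Two arcs give an arc, and an arc and a ray give a ray. Two rays disappear. An arc joining the two sites closes into a loop and disappears.
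\end{itemize}
Stage (II) does not change the matching. The steps $s$ and $s^+$ transform a matching in the same way.

\begin{df}
Let $Y$ have charge $n\geq0$, and let $M$ be a large site. A \emph{pattern} ending at $Y$ consists of configurations $X^0,\dots,X^n=Y$ with $c(X^0)=0$ and $\min X^{i-1}>-M$, together with reduced steps $s_i$ from $X^{i-1}\cup\{-M\}$ to $X^i$ for $1\le i\le n$. Its \emph{weight} is $y_1^{j_1}\cdots y_n^{j_n}$, where
\[
j_i=M+\tfrac m2-i-|s_i|.
\]
Its \emph{matching} is obtained by starting with rays only and applying $s_1,\dots,s_n$. The ray at $M$ is deleted each time the particle $-M$ is added.
\end{df}

The choice of $M$ is immaterial. Suppose that all sites greater than some $q\ge1$ are single with label $\vee$ in $X^i$. By interlacing, the same holds for all sites greater than $q+1$ in $X^{i-1}$. So only finitely many patterns end at $Y$. Increasing a large $M$ only prolongs the passage of the new particle over a region of rays, which changes neither the weight nor the matching.

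\begin{thm}\label{osp}
Let $X$ have charge $n$ and $c(X)=n$. As a module over $O(m)\times(\C^\times)^n$, where $(\C^\times)^n$ is a maximal torus of $Sp(2n)$,
\[
L(X)\simeq\bigoplus L(X^0)\otimes y_1^{j_1}\cdots y_n^{j_n}.
\]
The sum is over the patterns ending at $X$ whose matching is $C(X)$.
\end{thm}

The characters of the $O(m)$-modules $L(X^0)$ are sums over orthogonal tableaux \cite{Pr}. Hence every weight multiplicity of $L(X)$ is the cardinality of an explicit set.

\begin{ex}
For $OSp(3|2)$ let $X=\{-\frac32,\frac12,\frac52,\frac72,\dots\}$, so that $C(X)$ is the cap $\{\frac12,\frac32\}$. Eleven patterns end at $X$. Three of them have matching $C(X)$. They give $\C^3+y+y^{-1}$, the natural module. The other eight have the arc $\{\frac32,\frac52\}$ and contribute total dimension $30$.
\end{ex}

\subsection{A positive Pieri rule}
Let $e_k$ be the elementary symmetric function.

\begin{lem}\label{signed}
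For any configuration $Y$,
\[
\sum_ky^ke_k\,o_Y=\sum_sy^{|s|}o_{{\rm end}(s)}-y^2\sum_{s\ {\rm vacant}}y^{|s|}o_{{\rm end}(s)},
\]
where $s$ runs over the steps starting at $Y$.
\end{lem}

\begin{proof}
Since $e_k=o_{(1^k)}$, the Newell--Littlewood rule \cite{KT} says that multiplication by $\sum y^ke_k$ removes a vertical strip and then adds one, with weight $y$ for each box. In other words, the particles move right along disjoint intervals and then move left along disjoint intervals. Let $F$ be the coefficient of $o_Z$ in the result, where $Z$ has the same charge as $Y$.

Choose $N$ so large that $Y$ and $Z$ agree from the $(N-1)$-st particle on, and that these particles occupy consecutive points greater than $1$. Consider the matrix
\[
K(b,a)=\frac{y^{|a-b|}}{1-y^2}=\sum_{c\ge\max(a,b)}y^{c-a}y^{c-b}\qquad(a,b\in\tfrac m2+\Z).
\]
Let $D$ be its minor on the first $N$ particles of $Z$ and of $Y$. Apply the Cauchy--Binet formula to the displayed factorization. The last particle may go right any distance and return, and the other particles move as in the Newell--Littlewood rule. Hence $D=F/(1-y^2)$.

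There is a second factorization $K=A^tBA$. Here $A(c,a)=y^{|a-c|}$ if $c$ lies weakly between $0$ and $a$, and $A(c,a)=0$ otherwise. The matrix $B$ is the identity except at the wall, where it equals
\[
\frac1{1-y^2}\quad(m\text{ even}),\qquad
\frac1{1-y^2}\begin{pmatrix}1&y\\y&1\end{pmatrix}\quad(m\text{ odd}).
\]
This is checked by summing a geometric series.

The matrix $A$ is a product of elementary matrices, one for each inward unit move, with the outer moves acting first. So the minors of $A$ and $A^t$ enumerate the stages (I) and (III). The last particle cannot move in (I), so it stays fixed throughout. The nonzero minors of $B$ are as follows: $1$ for an empty wall, $1/(1-y^2)$ for an occupied wall that is unchanged, and $y/(1-y^2)$ for a jump. Thus $F=(1-y^2)D$ counts each step from $Y$ to $Z$ with weight $y^{|s|}$, multiplied by $1-y^2$ if the step is vacant.
\end{proof}

\begin{lem}\label{pieri}
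Let $X$ and $Z$ have the same charge.
\begin{itemize}
\item[(1)] Suppose that a step starts at an orientation of $Z$, ends at $Y$, and transforms $C(Z)$ into $C$. Then there is a unique $Z'$ such that $C(Z')=C$ and $Y$ is an orientation of $Z'$. Moreover $c(Z')\ge c(Z)$.
\item[(2)] Fix an orientation $Y$ of $X$. The coefficient of $p_X$ in $e_kp_Z$ is the number of reduced steps of length $k$ that start at an orientation of $Z$, end at $Y$, and transform $C(Z)$ into $C(X)$.
\end{itemize}
\end{lem}

\begin{proof}
A \emph{dotted diagram} consists of a choice of empty, single and double sites, a matching with no ray under an arc, and dots on some strands. A dotted strand must be \emph{exposed}: it lies under no arc and has no ray to its left. The \emph{vector} of the diagram is the sum of the labellings in which
\begin{itemize}
\item undotted arcs have unequal labels and dotted arcs have equal labels;
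\item undotted rays have label $\vee$ and dotted rays have label $\wedge$.
\end{itemize}
Let $Z'$ be the labelling in which the right end of every arc is $\wedge$. Then the arcs are exactly $C(Z')$. After the label at $0$ is forgotten, the labellings are the distinct orientations of $Z'$, so the vector is $p_{Z'}$. Every $p_{Z'}$ arises in this way. Note that $Z'$ is determined by its arcs and any one of its orientations.

Fix a dotted diagram for $Z$. When $m$ is even, let a particle arriving at $0$ keep its label. If it is about to leave on the side opposite to its label, reverse the label just before it leaves. When $m$ is odd, the jump (II) reverses the label at the wall. The \emph{picture} of a step records how many particles cross each edge in each stage, and whether the label at the wall is reversed.

Fix a picture. Each of its moves acts linearly on labellings. Move (a) transports a label. Move (b) inserts $\vee\wedge+\wedge\vee$. Move (c) sends unequal labels to $1$ and equal labels to $0$. A reversal adds a dot to the strand at the wall, dots being counted modulo $2$.

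It follows that each move sends the vector of a dotted diagram to a multiple of the vector of the transformed diagram. An undotted loop gives the factor $2$, and a dotted loop gives $0$. Two spliced rays give $1$ or $0$. Dots are created only at the wall, and (a)--(c) keep an exposed strand exposed, so the transformed diagram is again a dotted diagram. Therefore the sum of $o_{{\rm end}(s)}$, over all steps $s$ that have the given picture and start at an orientation of $Z$, is either $0$ or $2^lp_{Z'}$. Here $l$ is the number of loops and $C(Z')$ is the transformed matching.

None of (a)--(c) decreases the number of arcs plus double sites. This proves (1).

Among the steps with the given picture, the number that end at $Y$ with matching $C(X)$ is $2^l$ if the sum above is $2^lp_X$, and is $0$ otherwise. The length of a step, and whether it is vacant, depend only on its picture. So by Lemma \ref{signed}, the coefficient of $p_X$ in $e_kp_Z$ is the number of such steps of length $k$ minus the number of such vacant steps of length $k-2$. The injection $s\mapsto s^+$ turns this difference into the count in (2).
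\end{proof}

\subsection{Restriction}
Let $n\ge1$ and write $V=V'\oplus U$, where $U$ is odd of dimension $2$. This gives a subgroup $G_{n-1}\times\C^\times$ of $G_n$. For a $G_n$-module $P$, let $P_j$ be its $\C^\times$-weight space of \emph{degree} $j$. It is a $G_{n-1}$-module, up to a shift of parity.

\begin{lem}\label{restrict}
Let $X$ and $Z$ have charges $n$ and $n-1$, with $c(X)=n$ and $c(Z)=n-1$, and let $j\in\Z$. Put $\widetilde Z=Z\cup\{-M\}$ and $N=M+\frac m2-n$. For $M$ large, the composition multiplicity $[L(X)_j:L(Z)]$ is the coefficient of $p_X$ in $e_{N-j}\,p_{\widetilde Z}$.
\end{lem}

\begin{proof}
The grading by degree defines a parabolic subalgebra of $\mf{osp}(m|2n)$. For an irreducible $G_{n-1}$-module $F$, let $\mathcal M(a,F)$ be the parabolic Verma module whose top component is $F$ in degree $a$. Let $\mathcal L(a,F)$ be its irreducible quotient. Since $G_{n-1}$ meets every component of $G_n$, each irreducible $G_n$-module has this form.

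Choose the Borel subalgebra in which the symplectic coordinates come first, starting with that of $U$. Write the $\rho$-shifted highest weight of $\mathcal M(a,F)$ as $(b_1,\dots,b_n\,|\,a_1,a_2,\dots)$. Then $b_1=a+n-\frac m2$, and the other coordinates depend only on $F$. The sums
\begin{equation}\label{central}
\sum_ib_i^{2t}-\sum_ia_i^{2t}\qquad(t\ge1)
\end{equation}
are determined by the central character \cite[\S2.2]{CW}. If $\mathcal L(a,F)$ is finite-dimensional, then $b_1>\dots>b_n\ge1-\frac m2$, by dominance for $Sp(2n)$.

We first find the head of $P=R(\widetilde Z)$. The new particle creates a double site and no cap, so $P$ is projective. The sum $p_{\widetilde Z}$ is obtained from $p_Z$ by adding a first column of height $N$ to each partition. We use the identity
\[
o_\lambda[V'+U]=\sum_{\mu,\eta} c^\lambda_{\mu\eta}\,o_\mu[V']\,s_\eta[U],\qquad s_\eta[U]=s_{\eta'}(y,y^{-1}),
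\]
which holds because $o_\lambda$ is obtained from $s_\lambda$ by a skewing operator. If $\lambda'_1=N$, then the top degree is $N$, and it comes only from $\eta=(1^N)$. By Krull--Schmidt, $P$ has top degree $N$ and $P_N\simeq R(Z)$.

So $P$ has a composition factor $\mathcal L(N,F)$, with $F$ in a finite set independent of $N$. For this factor $b_1=M$, and the other coordinates are bounded. Since $P$ is indecomposable, \eqref{central} shows that every composition factor has $\pm M$ among its $b_i$ when $M$ is large. Hence every composition factor has top degree at least $N$, and so exactly $N$. Taking the degree $N$ part is exact, so the head of $P$ is $\mathcal L(N,L(Z))$.

Put $k=N-j$. The module $P\otimes\bigwedge^kV$ is projective, and $\bigwedge^kV$ is self-dual. By Theorem \ref{deligne}, the coefficient in the lemma equals
\[
\dim{\rm Hom}_{G_n}\bigl(P\otimes{\textstyle\bigwedge^k}V,L(X)\bigr)
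=\bigl[L(X)\otimes{\textstyle\bigwedge^k}V:\mathcal L(N,L(Z))\bigr].
\]
In each degree $d\ge0$, both $\bigwedge^kV$ and $\mathcal M(k,\C)$ restrict to $\bigoplus_{i+2l=k-d}\bigwedge^iV'$. So for $N$ large, $L(X)\otimes\bigwedge^kV$ and $L(X)\otimes\mathcal M(k,\C)$ have the same $G_{n-1}$-composition factors in all degrees at least $N$. By triangularity they contain $\mathcal L(N,L(Z))$ equally often.

The second of these modules is filtered by the modules $\mathcal M(k+d,F)$, where $F$ runs over the composition factors of the spaces $L(X)_d$. Those with $d<j$ vanish in degree $N$. Those with $d>j$ have a different value of \eqref{central} for $t=1$, once $N$ is large. Those with $d=j$ contain $\mathcal L(N,L(Z))$ once if $F\simeq L(Z)$, and otherwise not at all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osp}]
We prove by induction on $n$ that, for every orientation $Y$ of $X$, the formula holds with the sum taken over the patterns ending at $Y$ whose matching is $C(X)$. For $n=0$ there is nothing to prove.

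Let $n\ge1$, and remove the last step from such a pattern. By Lemma \ref{pieri}(1), the shorter pattern ends at an orientation of a unique $Z$ and has matching $C(Z)$. Adding a particle at $-M$ raises $c$ by one, and steps never lower it. So $c(Z)\ge n-1$ and $c(Z)+1\le c(X)=n$. Thus $c(Z)=n-1$.

By induction, for each orientation of $Z$, the shorter patterns that end there with matching $C(Z)$ add up to the restriction of $L(Z)$. The last step starts at an orientation of $\widetilde Z$, ends at $Y$, and transforms $C(Z)$ into $C(X)$. By Lemmas \ref{pieri}(2) and \ref{restrict}, the number of such reduced steps with $j_n=j$ is $[L(X)_j:L(Z)]$. Summing over $Z$ and $j$ gives the restriction of $L(X)$.
\end{proof}

\begin{rem}
Theorem \ref{osp} concerns characters; we do not put a crystal structure on the patterns. For even $m$, an irreducible $OSp(m|2n)$-module may split into two conjugate modules over the Lie superalgebra. In that case the theorem gives the sum of their characters and does not separate them.
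\end{rem}

\section{Proof of Theorems \ref{main} and \ref{closed}}\label{proofs}

\subsection{The functions $\kappa_{i,w}$}

\begin{lem}\label{kappa}
Let $b\in B(\La)$, $i\notin J$ and $w\in W_J$.
\begin{itemize}
\item[(1)] For dominant $\mu$ we have $\kappa_{i,w}(b\otimes u_\mu)=\kappa_{i,w}(b)+\la w\mu,h_i\ra$.
\item[(2)] We have $d_i\,\kappa_{i,w}(b)=(\La,\varpi_i)-G_{w_0\varpi_i,\,\delta_w}(\pi_b)$.
\item[(3)] The function $\kappa_i$ is constant on $\mf l$-components, and $\kappa_i(b)\le\la\La,h_i\ra$.
\item[(4)] If $\kappa_i(b)>0$, then $b=b'\otimes u_{\varpi_i}$ for some $b'\in B(\La-\varpi_i)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $v=w_0s_iw$. Then $s_{i^*}v=w_0w$, and this element is longer than $v$.

(1) Apply the operators $\sff_j$ along a reduced word of $v$. The factor $u_\mu$ remains extremal, and it has $\varepsilon_j=0$ for the next letter $j$, including the final letter $i^*$. By (C1), $\kappa_{i,w}$ therefore increases by $\la v\mu,h_{i^*}\ra=\la w\mu,h_i\ra$.

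(2) Since $w\varpi_i=\varpi_i$, Lemma \ref{trail}(1) gives
\[
(\wt\sff_{w_0w}b,w_0\varpi_i)=(\wt\sff_{w_0}b,w_0\varpi_i)=(\La,\varpi_i).
\]
Also $\wt\sff_{w_0w}b=\wt\sff_vb-\kappa_{i,w}(b)\alpha_{i^*}$ and $(\alpha_{i^*},w_0\varpi_i)=-d_i$. Now apply Lemma \ref{trail}(1) to $v$, for which $v^{-1}w_0\varpi_i=\delta_w$.

(3) Take $w=1$, so that $v=w_0s_i$. For each $j\ne i$, the element $v$ has a reduced word ending in $j$. This gives the invariance. The element $\sff_vb$ is obtained from the lowest element by applying $\te_{i^*}$ exactly $\kappa_i(b)$ times. This gives the bound.

(4) By (3), the weight $\La-\varpi_i$ is dominant. Write $b=b'\otimes b''$ in $B(\La-\varpi_i)\otimes B(\varpi_i)$. On the lowest element, $\te_{i^*}$ acts on the second factor. So the second factor of $\sff_vb$ is not lowest, and by (C1) this factor is $\sff_vb''$.

On the other hand, $\sff_v\tf_iu_{\varpi_i}=\sff_{w_0}u_{\varpi_i}$ is lowest. Every element of $B(\varpi_i)$ other than $u_{\varpi_i}$ is obtained from $\tf_iu_{\varpi_i}$ by lowering operators. By (C2), it follows that $b''=u_{\varpi_i}$.
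\end{proof}

By (1) and repeated use of (4),
\begin{equation}\label{image}
B(\La)\otimes u_{N\varpi}=\{\,b\in B(\La+N\varpi):\ \kappa_i(b)\ge N\text{ for all }i\notin J\,\}.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
For $T\in B_J(\La)$ and $i\notin J$ we have $\varepsilon_i(T)=0$. So on $S_N\otimes T$, the operator $\te_i$ always acts on $S_N$, and so does $\tf_i$ when $\varphi_i(S_N)>0$. In particular, $B(N\varpi)\otimes B_J(\La)$ is stable under all raising operators. Its only highest element is $u_{N\varpi}\otimes u_\La$, because $\la\varpi,h_j\ra=0$ for $j\in J$. Hence it lies in $B(N\varpi+\La)$.

We claim that for fixed $(S,T)$ and large $N$,
\begin{equation}\label{key}
\kappa_i(S_N\otimes T)=\min_{w\in W_J}\bigl\{\kappa_{i,w}(S_N)+\la\wt\se_wT,h_i\ra\bigr\}.
\end{equation}
Fix $N_0$ such that $S_{N_0}$ is defined. Represent $S_N$ by the path $\pi$ that consists of $\pi_{S_{N_0}}$ followed by the straight segment $(N-N_0)\varpi$.

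Every weight $\eta$ on a trail ending at $s_i\varpi_i$ satisfies $(\varpi,\eta)\le(\varpi,s_i\varpi_i)$. By Lemma \ref{trail}(2), equality holds exactly when $\eta=\delta_w$ for some $w\in W_J$. The contributions of $\pi_{S_{N_0}}$ and $\pi_T$ to $G_{w_0\varpi_i,s_i\varpi_i}(\pi*\pi_T)$ are bounded independently of $N$. So for $N$ large, an optimal trail reaches one of the weights $\delta_w$ during the straight segment, and it stays among these weights afterwards.

Cut this trail at the end of the segment. Conversely, two trails that meet at $\delta_w$ can be joined, since that weight space is one-dimensional. Therefore
\[
G_{w_0\varpi_i,s_i\varpi_i}(\pi*\pi_T)=\max_{w\in W_J}\bigl\{G_{w_0\varpi_i,\delta_w}(\pi)+G_{\delta_w,s_i\varpi_i}(\pi_T)\bigr\}.
\]
By Lemma \ref{trail}(3), the last term equals $(\La,\varpi_i)-d_i\la\wt\se_wT,h_i\ra$. Applying Lemma \ref{kappa}(2) to $S_N\otimes T$ and to $S_N$ gives \eqref{key}.

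We may rewrite \eqref{key} as
\[
\Delta_i(S,T)=N+\la\La,h_i\ra-\kappa_i(S_N\otimes T).
\]
By Lemma \ref{kappa}(3), $\Delta_i$ is nonnegative and constant on $\mf l$-components.

Now let $b\in B(\La)$, and regard $b\otimes u_{N\varpi}\in B(\La+N\varpi)$ as an element of $B(N\varpi)\otimes B(\La)$. It is obtained from $u_{N\varpi}\otimes u_\La$ by a sequence of lowering operators that does not depend on $N$. For $N$ large, each $\tf_i$ with $i\notin J$ in this sequence acts on the first factor. So the element equals $S_N\otimes T$ for a pair $(S,T)\in\T(\La)$ independent of $N$.

The map $b\mapsto(S,T)$ is injective and preserves weights. It commutes with all $\te_k$, and with $\tf_k$ when $\tf_kb\ne\mathbf 0$. By \eqref{image}, its image consists of the pairs with $\kappa_i(S_N\otimes T)\ge N$ for all $i\notin J$ and large $N$. This set is $\T^\circ(\La)$. Finally, if $\tf_k(S,T)$ is the image of some $b'$, then $\te_kb'=b$, so $\tf_kb\ne\mathbf 0$. The map is therefore an isomorphism of crystals. \qed

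\subsection{The weights $\xi_k$}
From now on, $(\g,\mf l)$ is a Littlewood pair. For $\mu,\nu\in W\varpi$, write $\mu\le\nu$ if $\nu-\mu$ is a nonnegative combination of simple roots.

If $\mu<\nu$, then $(\mu,\nu-\mu)<0$. So some $\alpha'_j$ occurring in $\nu-\mu$ pairs negatively with $\mu$, and then $s_j\mu=\mu+\alpha'_j\le\nu$. Hence $\le$ is the reversed Bruhat order, its covering relations are given by simple reflections, and the trails are its saturated chains. It follows that $G_{\gamma,\delta}(\pi)$ is the maximum of $\int(d\pi,\eta)$ over the weakly increasing step functions $\eta$ with values in the interval $[\gamma,\delta]$.

A weight of level $c$ has inner product $|\varpi|^2-cd_0$ with $\varpi$. By $W$-invariance,
\begin{equation}\label{gap}
(\mu,\nu)\le|\varpi|^2-d_0\qquad\text{for distinct }\mu,\nu\in W\varpi .
\end{equation}

\begin{lem}\label{cascade}
Let $1\le k\le r$.
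\begin{itemize}
\item[(1)] $\la\xi_k,h_0\ra=-1$, and $\la\xi_k,h_j\ra=0$ for $j\in K_k\cap J$.
\item[(2)] $\gamma_k=w_k\alpha_0$. In particular $\xi_k<\xi_{k-1}$.
\item[(3)] $\la\xi_l,\gamma_k^\vee\ra=1$ for $0\le l<k$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The weight $\xi_k$ is $J$-dominant but not dominant, so $\la\xi_k,h_0\ra=-1$. Write $\varpi-\xi_k=k\alpha_0+\sum_{j\in J}c_j\alpha'_j$. Since $|\xi_k|=|\varpi|$,
\[
-kd_0=-(\varpi-\xi_k,\varpi)=(\varpi-\xi_k,\xi_k)=-kd_0+\sum_{j\in J}c_j(\alpha'_j,\xi_k).
\]
The terms of the last sum are nonnegative, so they all vanish.

(2) By (1), the weight $\mu=w_ks_0\xi_k$ equals $\xi_k+w_k\alpha_0$. It has level $k-1$. It is dominant for $K_k\cap J$, because $\alpha_0$ is antidominant for $J$. It is dominant for $J\setminus K_k$, because its support lies in $K_k$. Hence $\mu=\xi_{k-1}$.

(3) The root $\gamma_k$ is dominant for $K_k\cap J$. It is also dominant for the node $0$, since $\la\xi_k+\gamma_k,h_0\ra\ge-1=\la\xi_k,h_0\ra$. The differences in the chain $\xi_{k-1}\le\xi_l\le\varpi$ involve only the simple roots in $K_k$. Therefore
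\[
1=\la\xi_{k-1},\gamma_k^\vee\ra\le\la\xi_l,\gamma_k^\vee\ra\le\la\varpi,\gamma_k^\vee\ra=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{littlewood}]
Parametrize the LS paths of shape $N\varpi$ by $[0,N]$. Such a path has directions $\mu_1<\mu_2<\cdots$ in $W\varpi$. A change of direction at time $t$ requires a chain of covers $\nu<s_j\nu$ between the two directions, each satisfying $t\la\nu,h_j\ra\in\Z$. So $H_\tau$ is an LS path. It is $\mf l$-highest because its directions are $J$-dominant.

Conversely, take an $\mf l$-highest LS path. Suppose that $\mu_1,\dots,\mu_{p-1}$ are $J$-dominant and that $\la\mu_p,h_j\ra<0$ for some $j\in J$. Then $j$ lies in the support of $\mu_p$, and hence in the supports of all earlier directions. By Lemma \ref{cascade}(1), these directions vanish on $h_j$. So the path leaves the $J$-dominant chamber, which is a contradiction. Thus all directions are among the $\xi_k$.

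The only cover of $\xi_k$ is $s_0\xi_k$, and $\la\xi_k,h_0\ra=-1$. So all changes of direction occur at integer times, and the path is some $H_\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}
By Lemma \ref{kappa}(2),
\begin{equation}\label{nu}
d_0\,\nu_{0,w}(H_\tau)=G_{w_0\varpi,\delta_w}(H_\tau)-N|\varpi|^2+d_0N .
\end{equation}

We first bound $\Delta$ from above. Given $w\in W_J$, let $k\ge1$ be least with $\xi_k\le\delta_w$, and put $k=r+1$ if there is no such index. The path $H_\tau$ spends time $N-\tau_k$ in the directions $\xi_0,\dots,\xi_{k-1}$. A step function $\eta\le\delta_w$ never takes these values. By \eqref{gap} and \eqref{nu}, we get $\nu_{0,w}(H_\tau)\le\tau_k$.

If $k=r+1$, then the term of $\Delta(H_\tau,T)$ indexed by $w$ is at most $\la\La-\wt\se_wT,h_0\ra$. This is at most $0$, since $\La-\wt\se_wT$ is a sum of simple roots in $J$.

If $k\le r$, then $\delta_w$ has level $1$ and support in $K_k$. By Lemma \ref{trail}(2), applied to $K_k\cap J$, it lies in $W_{K_k\cap J}\,s_0\varpi$. The least element of this orbit is $\delta_{w_k}$. Hence $G_{\delta_w,s_0\varpi}(\pi_T)\le G_{\delta_{w_k},s_0\varpi}(\pi_T)$. By Lemma \ref{trail}(3), this says that
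\[
\la\wt\se_wT,h_0\ra\ge\la\wt T^{(k)},h_0\ra .
\]
So the term indexed by $w$ is at most $\tau_k+\la\La-\wt T^{(k)},h_0\ra$.

For the lower bound, fix $k\le r$ and take $w=w_k$, so that $\delta_w=\varpi-\gamma_k$. On the segment of $H_\tau$ with direction $\xi_l$, put $\eta=\xi_l$ if $l\ge k$, and $\eta=\xi_l-\gamma_k$ if $l<k$. By Lemma \ref{cascade}(3) these weights lie in $W\varpi$, and
\[
\xi_r\le\dots\le\xi_k=\xi_{k-1}-\gamma_k\le\dots\le\xi_0-\gamma_k=\delta_w .
\]
For this $\eta$ the integral equals $N|\varpi|^2-d_0(N-\tau_k)$. By \eqref{nu}, we get $\nu_{0,w_k}(H_\tau)\ge\tau_k$. Together with $\Delta\ge0$, this proves the formula for $\Delta(H_\tau,T)$. The criterion \eqref{ineq} follows, since $\la\La,h_0\ra\ge0$. \qed

\end{document}
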